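\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ah}{\mathcal A_h}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{#1\}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diam}{diam}

\title{Asymptotically exact error bounds for post-processors\\ in elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

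\begin{document}
\maketitle

\begin{abstract}
We study how sharp an {\it a posteriori} bound for a post-processed solution of an elliptic problem can be.

We show that one sweep of independent local problems gives guaranteed upper and lower bounds on the error, and that their ratio tends to one as the polynomial degree $p$ or the patch size grows. No regularity, saturation or superconvergence is assumed. With vertex patches on any shape-regular mesh, the effectivity index is $1+O(p^{-1})$ on Lipschitz polytopes and $1+O(p^{-2})$ on convex ones.

For the Laplacian on a cube, an estimator that uses the data within distance $\ell h$ of each element achieves the index $1+(C/\ell)^{2p}$. We prove that no estimator of this range does better than $1+(c/\ell)^{2p}$.
\end{abstract}

\section{Introduction}

Post-processing turns a finite element approximation $u_h$ of $u$ into a function $u^*$ that is often far more accurate. Dedner, Giesselmann, Pryer and Ryan \cite{DGPR} showed how to control the error that remains. They correct $u^*$ to a function $u^{**}$ that satisfies Galerkin orthogonality. Their main result is that a residual estimator $R^{**}$ satisfies
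\[
 \|u-u^{**}\|_{dG}\le C_A R^{**},
\]
together with a local converse for piecewise polynomial data. The constants are unknown and depend on the mesh geometry and the polynomial degree. They can therefore hide much of the accuracy gained by post-processing. This leads to the question of the present paper: {\it how close to the true error can a locally computed bound be?}

The strongest general results we know of come from equilibration on vertex patches \cite{PS,DM,BS}. The upper bound then holds with constant one, and the effectivity index, that is, the ratio of estimator to error, is bounded independently of $p$ \cite{BPS,EV15,EV20}. The proven bound is a product of overlap, stability and Poincar\'e constants and does not approach one; see \cite[\S2]{CDGV} for a recent account. Overestimation can be reduced by additional global iterations \cite{CM}. Asymptotic exactness on unstructured meshes is known for estimators based on smoothing or on large patches \cite{HSWW,BX,CP}, but under smoothness and non-degeneracy assumptions on $u$.

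We construct local estimators $\eta$ and $\delta$ with the following properties, for every $f\in L^2$ and every post-processor.
\begin{enumerate}
\item The bounds $\eta^2-\delta^2\le\|u-u^{**}\|_{\Ah}^2\le\eta^2$ hold in the energy norm, and $\eta$ is locally efficient. See Theorems \ref{thm:bounds} and \ref{thm:eff}.
\item If $\theta$ is the ratio of element size to patch size, then
\[
 \delta\le C(\theta/p)^s\|u-u^{**}\|_{\Ah},\qquad
 1\le\frac{\eta}{\|u-u^{**}\|_{\Ah}}\le1+C(\theta/p)^{2s}.
\]
Here $s>1/2$ depends only on the domain and the coefficient, and $s=1$ on convex domains. See Theorem \ref{thm:rate}.
\item For the Laplacian on a cube, the best effectivity index of any estimator of range $\ell h$ lies between $1+(c/\ell)^{2p}$ and $1+(C/\ell)^{2p}$, and $\eta$ achieves the upper bound. On polygons with two equal largest re-entrant angles, the range of exponents of $\theta$ in the second item is optimal up to its endpoint. See Theorems \ref{thm:opt} and \ref{thm:corner}.
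\end{enumerate}
In particular, at fixed degree and fixed $\ell$, no estimator becomes exact uniformly in $f$ as $h\to0$. We also obtain bounds for $u^*$ itself and in the dG norm of \cite{DGPR}. For piecewise polynomial data, the local problems can be discretised with a degree that does not depend on $h$.

On vertex patches, $\eta$ is essentially the estimator of Ern and Vohral\'ik \cite{EV15} with exact local solves. The second item appears to be new for that estimator even when $u^*=u_h$. Our main step is to solve each local problem with both Dirichlet and Neumann conditions. The two solutions differ by a harmonic function, and Galerkin orthogonality makes this difference small.

Local problems on overlapping patches go back to \cite{BR}, and local corrections on large subdomains were analysed in \cite{XZ}. The approximability of cut-off harmonic functions is the basis of multiscale generalised finite elements \cite{BL,MSD}. Li \cite{Li} recently used loads that are invisible to the scheme to prove that finite-range estimators cannot be robust in the coefficient contrast. Our lower bounds use similar notions of range and invisibility, but concern the Laplacian.

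In \S\ref{sec:setup} we fix the problem and collect standard results. In \S\ref{sec:apost} we define the local reconstructions and prove the error bounds. In \S\ref{sec:patches} we obtain the rates for two families of patches, and in \S\ref{sec:opt} we prove the lower bounds.

\section{Problem setup and notation}\label{sec:setup}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz polytope. Let $D$ be a symmetric Lipschitz matrix field on $\Omega$ with eigenvalues at least $\mu>0$. We write $(\cdot,\cdot)$ for the $L^2$ product, $\|\cdot\|_U$ for the norm of $L^2(U)$, and $(\by,\bz)_D=(D\by,\bz)$, with associated norm $\|\cdot\|_{D,U}$. The set is omitted when $U=\Omega$. Fields defined on a subset are extended by zero. For $f\in L^2(\Omega)$, let $u\in H^1_0(\Omega)$ solve
\[
 (\nabla u,\nabla v)_D=(f,v)\qquad\forall v\in H_0^1(\Omega).
\]

Let $\T$ be a conforming shape-regular simplicial mesh with faces $\E$, element diameters $h_K$ and $h=\max h_K$. Let $h_e$ be the mean diameter of the elements adjacent to the face $e$. We use the broken spaces $H^k(\T)$, the broken gradient $\nabla_h$, the jump $\jump v=v^+\mathbf n^++v^-\mathbf n^-$ and the average $\avg\cdot$. On boundary faces $\jump v=v\mathbf n$ and $\avg\by=\by$. Let $V_h^p$ be the space of discontinuous piecewise polynomials of degree at most $p\ge1$, and set $S_h=V_h^p\cap H_0^1(\Omega)$. The interior penalty solution $u_h\in V_h^p$ satisfies $\Ah(u_h,v_h)=(f,v_h)$ for all $v_h\in V_h^p$, where
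\[
 \Ah(v,z)=(\nabla_hv,\nabla_hz)_D
 -\int_\E\big(\jump v\cdot\avg{D\nabla z}+\jump z\cdot\avg{D\nabla v}\big)
 +\int_\E\frac{\sigma p^2}{h_e}\jump v\cdot\jump z .
\]

For $v\in H^1(\T)$, define the lifting $Lv\in[V_h^p]^d$ by
\begin{equation}\label{eq:lift}
 (Lv,\bq)_D=\int_\E\jump v\cdot\avg{D\bq}\qquad\forall\bq\in[V_h^p]^d .
\end{equation}
Put $J_K(v)^2=\sum_{e\subset\partial K}m_ep^2h_e^{-1}\|\jump v\|_e^2$, with $m_e=1/2$ on interior faces and $m_e=1$ on boundary faces. By the inverse trace inequality we may fix $\sigma\ge2$, independently of $h$ and $p$, such that $\|Lv\|_{D,K}^2\le\frac\sigma2J_K(v)^2$. Then
\begin{equation}\label{eq:P}
 P_K(v)^2:=\sigma J_K(v)^2-\|Lv\|_{D,K}^2\ge\max\{J_K(v)^2,\|Lv\|_{D,K}^2\}.
\end{equation}
We use the two norms
\[
 \|v\|_{\Ah}^2=\|\nabla_hv-Lv\|_D^2+\sum_KP_K(v)^2,\qquad
 \|v\|_{dG}^2=\|\nabla_hv\|^2+\sum_KJ_K(v)^2 .
\]
They are equivalent on $H^1(\T)$, uniformly in $h$ and $p$. On $V_h^p$ we have $\|v\|_{\Ah}^2=\Ah(v,v)$, and on $H_0^1(\Omega)$ we have $\|v\|_{\Ah}=\|\nabla v\|_D$.

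Given $u^*\in H^2(\T)$, the orthogonal post-processor of \cite{DGPR} is
\[
 u^{**}=u^*-Ru^*+u_h,
\]
where $R$ is the Ritz projection onto $V_h^p$ for $\Ah$. Thus $\Ah(u^{**},v_h)=(f,v_h)$ for all $v_h\in V_h^p$. By \eqref{eq:lift}, $w=u^{**}$ satisfies
\begin{equation}\label{eq:orth}
 (\bg,\nabla v_h)_D=(f,v_h)\quad\forall v_h\in S_h,\qquad\text{where }\bg:=\nabla_hw-Lw.
\end{equation}
In \S\ref{sec:apost} and \S\ref{sec:patches}, $w$ is any function in $H^1(\T)$ satisfying \eqref{eq:orth}. This also covers continuous elements, with strongly or weakly imposed boundary conditions. For a union of elements $U$ we write
\[
 E(U)^2=\sum_{K\subset U}\big(\|\nabla u-\bg\|_{D,K}^2+P_K(w)^2\big),
 \qquad\text{so that }E(\Omega)=\|u-w\|_{\Ah}.
\]

Constants $c,C>0$ may depend on $\Omega$, $D$, $\sigma$, the shape-regularity, and the numbers $s$ and $N$ introduced below. Unless stated otherwise, they do not depend on $h$, $p$, $f$ or $w$. We end this section with the approximation and regularity results that we need. For $s<1$, $|\cdot|_{H^s}$ is the Slobodeckij seminorm.

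\begin{lemma}[Polynomial approximation]\label{lem:approx}
Let $1/2<s\le1$.
\begin{enumerate}
\item[(a)] If $v\in H_0^1(\Omega)$ is elementwise in $H^{1+s}$, there is $v_h\in S_h$, vanishing on every element on which $v$ vanishes, with $\|\nabla(v-v_h)\|_K\le C(h_K/p)^s|\nabla v|_{H^s(K)}$ for all $K$.
\item[(b)] The $L^2(K)$ projection $\Pi_p$ onto polynomials of degree $p$ satisfies
\[
 \|v-\Pi_pv\|_K+(h_K/p)^{1/2}\|v-\Pi_pv\|_{\partial K}\le C(h_K/p)^s|v|_{H^s(K)}.
\]
\end{enumerate}
\end{lemma}

Part (a) follows by scaling from the element-by-element operator of \cite[Theorem B.4]{MS}, since $1+s>d/2$. For (b) see \cite{MW}. Both are classical for $d=1$.

\begin{lemma}[Shift estimate]\label{lem:shift}
There is $s\in(1/2,1]$, depending only on $\Omega$ and $D$, such that
\begin{equation}\label{eq:shift}
 \|v\|_{H^{1+s}(\Omega)}\le C\|\dv(D\nabla v)\|_{H^{s-1}(\Omega)}
\end{equation}
for all $v\in H^1_0(\Omega)$ for which the right-hand side is finite. If $\Omega$ is convex, we may take $s=1$. If $D=I$ and $\Omega$ is a polygon with largest angle $\pi/\lambda>\pi$, we may take any $s\in(1/2,\lambda)$.
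\end{lemma}

\begin{proof}
The convex case is \cite[Theorem 3.2.1.2]{Gri}, and the statements for $D=I$ are in \cite{Dau}. For general $D$ we freeze coefficients.

Let $x\in\overline\Omega$. A linear change of variables gives \eqref{eq:shift} for the constant matrix $D(x)$, with some index $s_x\in(1/2,1)$. Let $\zeta$ be a cut-off equal to one on $B(x,r)$ and supported in $B(x,2r)$, and put $D_x=D(x)+\zeta(D-D(x))$. The perturbation is $O(r)$ in $L^\infty$ and $O(1)$ in $W^{1,\infty}$. Its norm as a multiplier on $H^{s_x}$ is therefore $O(r^{1-s_x})$. For small $r=r_x$, a Neumann series gives \eqref{eq:shift} for $D_x$ with index $s_x$. Interpolation with the energy estimate gives it for all indices in $(1/2,s_x]$.

Cover $\overline\Omega$ by finitely many balls $B(x,r_x)$ and let $s$ be the least of their indices. Apply these estimates to $\chi v$, for $\chi$ in a subordinate smooth partition of unity. The commutator terms are bounded in $L^2$ by $C\|v\|_{H^1}\le C\|\dv(D\nabla v)\|_{H^{-1}}$.
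\end{proof}

From now on $s$ is an index for which \eqref{eq:shift} holds.

\section{Local reconstructions and {\it a posteriori} error estimates}\label{sec:apost}

We first define the local problems and study the functions by which their solutions differ. We then prove the error bounds, and finally discretise the local problems.

\subsection{Local reconstructions}

\begin{definition}[Cover]
A cover is a finite family $(\psi_j,U_j,H_j)$ with the following properties.
\begin{enumerate}
\item The $\psi_j\ge0$ are continuous and piecewise affine on $\T$, and $\sum_j\psi_j=1$. We write $\omega_j$ for the interior of the union of the elements on which $\psi_j\not\equiv0$.
\item The patch $U_j\supset\omega_j$ is the interior of a union of elements. Each element lies in at most $N$ patches.
\item We have $0<H_j\le\diam\Omega$ and $|\nabla\psi_j|\le1/H_j$.
\end{enumerate}
We set $\theta=\max_j\max_{K\subset\omega_j}h_K/H_j$.
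\end{definition}

Let $X_j$ consist of the functions in $H^1(U_j)$ that vanish on the faces lying in $\partial\Omega$. Let $X_j^0\subset X_j$ consist of the functions in $H_0^1(\Omega)$ that vanish outside $U_j$. Note that $\psi_jv\in X_j^0$ for $v\in X_j$.

By \eqref{eq:orth}, the residual
\[
 \Res(v):=(f,v)-(\bg,\nabla v)_D=(\nabla u-\bg,\nabla v)_D,\qquad v\in H_0^1(\Omega),
\]
vanishes on $S_h$. Put $\bg_j=\psi_j\bg+w\nabla\psi_j$, so that $\sum_j\bg_j=\bg$. For $v\in X_j$ define
\[
 F_j^1(v)=\Res(\psi_jv),\qquad F_j^2(v)=(\bg_j,\nabla v)_D .
\]

\begin{lemma}[Local stability]\label{lem:stab}
We have $|F_j^1(v)|\le CE(\omega_j)\|\nabla v\|_{U_j}$ for all $v\in X_j$, and
\[
 \min_{v\in X_j^0}\|\bg_j-\nabla v\|_D\le CE(\omega_j).
\]
\end{lemma}

\begin{proof}
For a vertex $a$, let $\varphi_a$ be its hat function and $\Omega_a$ its star, of diameter $h_a$. Let $m_av$ be the mean of $v$ on $\Omega_a$ if $a\in\Omega$, and zero if $a\in\partial\Omega$. The broken Poincar\'e--Friedrichs inequality \cite{Bre} reads
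\begin{equation}\label{eq:PF}
 h_a^{-2}\|v-m_av\|_{\Omega_a}^2\le C\|\nabla_hv\|_{\Omega_a}^2+C\sum_{e\ni a}h_e^{-1}\|\jump v\|_e^2 .
\end{equation}
We have $\psi_j=\sum_a\psi_j(a)\varphi_a$ with $0\le\psi_j(a)\le1$, and $\Omega_a\subset\omega_j$ whenever $\psi_j(a)\ne0$. Since $(m_av)\varphi_a\in S_h$,
\[
 F_j^1(v)=\sum_a\psi_j(a)\Res\big(\varphi_a(v-m_av)\big).
\]
The first claim follows from \eqref{eq:PF} and the finite overlap of the stars.

For the second, take $v=\sum_a\psi_j(a)\varphi_a\,(u-m_a(u-w))\in X_j^0$. Then
\[
 \bg_j-\nabla v=\sum_a\psi_j(a)\Big(\varphi_a(\bg-\nabla u)-\big(u-w-m_a(u-w)\big)\nabla\varphi_a\Big).
\]
Apply \eqref{eq:PF} to $u-w$, and use $\nabla_h(u-w)=\nabla u-\bg-Lw$ and \eqref{eq:P}.
\end{proof}

The space $\nabla X_j$ is closed in $[L^2(U_j)]^d$, because $U_j$ is a finite union of simplices. By Lemma \ref{lem:stab}, the following problems therefore have unique solutions.

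\begin{definition}[Reconstructions and estimators]\label{def:rec}
For $i=1,2$, let $\bt_j^i\in\nabla X_j$ and $\xi_j^i\in X_j^0$ solve
\begin{align}
 (\bt_j^i,\nabla v)_D&=F_j^i(v)\qquad\forall v\in X_j,\label{eq:neu}\\
 (\nabla\xi_j^i,\nabla v)_D&=F_j^i(v)\qquad\forall v\in X_j^0.\label{eq:dir}
\end{align}
Put $\bt^i=\sum_j\bt_j^i$ and $\xi^i=\sum_j\xi_j^i\in H_0^1(\Omega)$. Define
\begin{align*}
 \eta_K^2&=\|\bt^1\|_{D,K}^2+\|\bg-\nabla\xi^2\|_{D,K}^2+P_K(w)^2,& \eta^2&=\sum_K\eta_K^2,\\
 \delta_K^2&=\|\bt^1-\nabla\xi^1\|_{D,K}^2+\|\bt^2-\nabla\xi^2\|_{D,K}^2,& \delta^2&=\sum_K\delta_K^2 .
\end{align*}
\end{definition}

The upper bound $\eta$ needs only the flux reconstruction $\bt^1$ and the potential reconstruction $\xi^2$, as in \cite{EV15}. The other two problems provide the lower bound. The solutions of \eqref{eq:neu} and \eqref{eq:dir} differ by the gradient of a member of
\[
 \mathcal H_j=\{\phi\in X_j:(\nabla\phi,\nabla v)_D=0\ \ \forall v\in X_j^0\}.
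\]
After multiplication by $\psi_j$, these functions are more regular than $H^1$, even when $U_j=\omega_j$.

\begin{lemma}[Regularity of harmonic functions]\label{lem:reg}
Let $\phi\in\mathcal H_j$ and $\by=\psi_j\nabla\phi$. Then $\dv(D\by)=\nabla\psi_j\cdot D\nabla\phi$ in $\Omega$, and
\begin{equation}\label{eq:reg}
 \sum_{K\subset\omega_j}|\by|_{H^s(K)}^2\le CH_j^{-2s}\|\nabla\phi\|_{U_j}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by testing the equation for $\phi$ with $\psi_jv$, where $v\in C_c^\infty(\Omega)$.

For the second, put $r(x)=\frac18\min\{\operatorname{dist}(x,\Omega\setminus U_j),H_j\}$. This function is $\frac18$-Lipschitz. Since $\Omega$ is Lipschitz, $\psi_j$ has Lipschitz constant at most $C/H_j$ on $\Omega$, and so
\begin{equation}\label{eq:psi}
 \psi_j\le Cr/H_j .
\end{equation}
By Vitali's lemma there are points $x_k\in U_j$, with radii $r_k=r(x_k)$, such that the balls $B(x_k,r_k/2)$ cover $U_j$ and the balls $B(x_k,3r_k)$ have bounded overlap. Write $B_k=\Omega\cap B(x_k,r_k)$ and $B_k'=\Omega\cap B(x_k,3r_k)\subset U_j$. We claim that
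\begin{equation}\label{eq:ball}
 |\nabla\phi|_{H^s(B_k)}\le Cr_k^{-s}\|\nabla\phi\|_{B_k'} .
\end{equation}

If $B(x_k,2r_k)\subset\Omega$, let $\bar\phi$ be the mean of $\phi$ on that ball. Otherwise let $\bar\phi=0$; the zero extension of $\phi$ then vanishes on a fixed fraction of $B(x_k,3r_k)$. In both cases
\[
 \|\phi-\bar\phi\|_{\Omega\cap B(x_k,2r_k)}\le Cr_k\|\nabla\phi\|_{B_k'}.
\]
Let $\zeta$ be a smooth cut-off between $B(x_k,r_k)$ and $B(x_k,2r_k)$. Then $\zeta(\phi-\bar\phi)\in H_0^1(\Omega)$, and
\[
 G:=\dv\big(D\nabla(\zeta(\phi-\bar\phi))\big)=2D\nabla\zeta\cdot\nabla\phi+(\phi-\bar\phi)\dv(D\nabla\zeta)
\]
satisfies $\|G\|\le Cr_k^{-1}\|\nabla\phi\|_{B'_k}$. As $0\le1-s<d/2$, the Sobolev and H\"older inequalities give $\|v\|_{B_k'}\le Cr_k^{1-s}\|v\|_{H^{1-s}(\Omega)}$. Hence $\|G\|_{H^{s-1}(\Omega)}\le Cr_k^{1-s}\|G\|$, and \eqref{eq:shift} yields \eqref{eq:ball}.

The product rule, \eqref{eq:psi} and \eqref{eq:ball} now give
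\[
 |\by|_{H^s(B_k)}\le CH_j^{-1}r_k^{1-s}\|\nabla\phi\|_{B_k'}\le CH_j^{-s}\|\nabla\phi\|_{B_k'} .
\]
For $s=1$ we sum the squares over $k$. For $s<1$ we split the double integral defining $|\by|^2_{H^s(U_j)}$. Every pair $x,x'$ with $|x-x'|\le\frac14\max\{r(x),r(x')\}$ lies in a common $B_k$, so the same sum bounds the contribution of these pairs. By \eqref{eq:psi}, the remaining pairs contribute at most
\[
 C\int_{U_j}r^{-2s}|\by|^2\le CH_j^{-2}\int_{U_j}r^{2-2s}|\nabla\phi|^2\le CH_j^{-2s}\|\nabla\phi\|^2_{U_j}.\qedhere
\]
\end{proof}

In particular $\by$ has $L^2$ traces on element boundaries, so the next definition makes sense.

\begin{definition}[Approximation constant]\label{def:kappa}
Let $\kappa_j$ be the least number with the following property. For every $\phi\in\mathcal H_j$ there are $v_h\in S_h$ and $\bq\in[V_h^p]^d$, both vanishing outside $\omega_j$, such that
\[
 \|\nabla(\psi_j\phi-v_h)\|^2+\sum_{K\subset\omega_j}\Big(\|\psi_j\nabla\phi-\bq\|_K^2+\frac{h_K}{p^2}\|\psi_j\nabla\phi-\bq\|_{\partial K}^2\Big)\le\kappa_j^2\|\nabla\phi\|_{U_j}^2 .
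\]
We set $\kappa=\max_j\kappa_j$.
\end{definition}

The number $\kappa$ does not depend on $f$ or $w$, and it is not needed to evaluate the bounds.

\subsection{{\it A posteriori} error estimates}

The first result is a form of the hypercircle identity \cite{PS}.

\begin{theorem}[Guaranteed bounds]\label{thm:bounds}
With $\hat u=\xi^1+\xi^2$, we have
\[
 \eta^2-\delta^2\le\|u-w\|_{\Ah}^2\le\eta^2,\qquad\|\nabla(u-\hat u)\|_D\le\sqrt2\,\delta .
\]
This remains true if the $\xi_j^i$ are arbitrary members of $X_j^0$ and the $\bt_j^i\in[L^2(U_j)]^d$ are arbitrary fields satisfying \eqref{eq:neu}.
\end{theorem}

\begin{proof}
Let $\Pi$ be the $(\cdot,\cdot)_D$-orthogonal projection onto $\nabla H_0^1(\Omega)$. Summing \eqref{eq:neu} over $j$, with $v\in H_0^1(\Omega)$, gives
\[
 \Pi\bt^1=\nabla u-\Pi\bg,\qquad\Pi\bt^2=\Pi\bg.
\]
By orthogonality,
\begin{align*}
 \|\nabla u-\bg\|_D^2&=\|\nabla u-\Pi\bg\|_D^2+\|\bg-\Pi\bg\|_D^2,\\
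 \|\bt^1\|_D^2&=\|\nabla u-\Pi\bg\|_D^2+\|(I-\Pi)(\bt^1-\nabla\xi^1)\|_D^2,\\
 \|\bg-\nabla\xi^2\|_D^2&=\|\bg-\Pi\bg\|_D^2+\|\Pi(\bt^2-\nabla\xi^2)\|_D^2 .
\end{align*}
Hence $0\le\eta^2-\|u-w\|_{\Ah}^2\le\delta^2$. The last bound follows from $\nabla(u-\hat u)=\Pi\sum_i(\bt^i-\nabla\xi^i)$.
\end{proof}

The next theorem shows that the width $\delta$ is smaller than the error by the factor $\kappa$, and that this holds locally.

\begin{theorem}[Local efficiency and sharpness]\label{thm:eff}
For every $K\in\T$,
\[
 \eta_K^2\le C\sum_{j:K\subset U_j}E(\omega_j)^2,\qquad
 \delta_K^2\le C\sum_{j:K\subset U_j}\kappa_j^2E(\omega_j)^2 .
\]
Consequently,
\begin{equation}\label{eq:main}
 \delta\le C\kappa\|u-w\|_{\Ah},\qquad
 \|u-w\|_{\Ah}\le\eta\le(1+C\kappa^2)\|u-w\|_{\Ah}.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lem:stab} gives $\|\bt_j^1\|_D\le CE(\omega_j)$. It also gives $\|\bg_j-\nabla\xi_j^2\|_D\le CE(\omega_j)$, because $\nabla\xi_j^2$ is the projection of $\bg_j$ onto $\nabla X_j^0$. Summing over the at most $N$ patches that contain $K$ proves the bound on $\eta_K$.

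Now fix $i$ and $j$. By \eqref{eq:neu} and \eqref{eq:dir}, $\bt_j^i-\nabla\xi_j^i=\nabla\phi$ for some $\phi\in\mathcal H_j$. Since $(\nabla\xi_j^i,\nabla\phi)_D=0$,
\begin{equation}\label{eq:gap}
 \|\nabla\phi\|_{D,U_j}^2=(\bt_j^i,\nabla\phi)_D=F_j^i(\phi).
\end{equation}
Let $v_h$ and $\bq$ be as in Definition \ref{def:kappa}. For $i=1$, Galerkin orthogonality gives
\[
 F_j^1(\phi)=\Res(\psi_j\phi-v_h)\le C\kappa_jE(\omega_j)\|\nabla\phi\|_{U_j}.
\]
For $i=2$, put $\by=\psi_j\nabla\phi$. By Lemma \ref{lem:reg}, $D\by$ lies in $H(\dv;\Omega)$ and is elementwise in $H^s$ with $s>1/2$. We may therefore integrate by parts on each element:
\begin{align*}
 F_j^2(\phi)&=(\nabla_hw,D\by)+(w,\dv(D\by))-(Lw,\by)_D\\
 &=\int_\E\jump w\cdot\avg{D\by}-(Lw,\by)_D\\
 &=\int_\E\jump w\cdot\avg{D(\by-\bq)}-(Lw,\by-\bq)_D .
\end{align*}
The last step uses \eqref{eq:lift}. By Cauchy--Schwarz and \eqref{eq:P},
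\[
 F_j^2(\phi)\le C\sum_{K\subset\omega_j}P_K(w)\Big(\frac{h_K^{1/2}}p\|\by-\bq\|_{\partial K}+\|\by-\bq\|_K\Big)
 \le C\kappa_jE(\omega_j)\|\nabla\phi\|_{U_j}.
\]
In both cases \eqref{eq:gap} yields $\|\bt_j^i-\nabla\xi_j^i\|_D\le C\kappa_jE(\omega_j)$. Finite overlap gives the bounds on $\delta_K$ and $\delta$. Theorem \ref{thm:bounds} then gives the rest of \eqref{eq:main}.
\end{proof}

\begin{corollary}[The dG norm and the original post-processor]\label{cor:other}
\leavevmode
\begin{enumerate}
\item[(a)] For every $v\in H^1(\T)$, and in particular for $u_h$, $u^*$ and $u^{**}$,
\[
 \big|\,\|u-v\|_{dG}-\|\hat u-v\|_{dG}\big|\le\sqrt{2/\mu}\;\delta\le C\kappa\|u-w\|_{dG}.
\]
The first inequality holds with any weight on the jumps, including the weight $h_e^{-1}$ of \cite{DGPR}.
\item[(b)] Let $u^*\in H^1(\T)$ be arbitrary. Let $c_h\in S_h$ be the unique function for which $w=u^*+c_h$ satisfies \eqref{eq:orth}, and put $\eta_*^2=\eta^2+\|\nabla c_h\|_D^2$. Then
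\[
 \eta_*^2-\delta^2\le\|u-u^*\|_{\Ah}^2\le\eta_*^2,\qquad\delta\le C\kappa\|u-u^*\|_{\Ah}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the triangle inequality, since $u-\hat u$ has no jumps. For (b), $c_h$ has no jumps and $\Res(c_h)=0$, so $\|u-u^*\|_{\Ah}^2=\|u-w\|_{\Ah}^2+\|\nabla c_h\|_D^2$.
\end{proof}

\subsection{Discrete local problems}\label{sec:discrete}

Suppose that $f$, $D$ and $w$ are piecewise polynomials of degree at most $q\ge p$ on a conforming shape-regular refinement $\T^*$ of $\T$, which may be $\T$ itself. Suppose also that each $U_j$ contains at most $M$ elements of $\T^*$.

Fix $Q\ge2q+2$. Let $\tilde\xi_j^i$ be the Galerkin approximation of $\xi_j^i$ by piecewise polynomials of degree $Q$ in $X_j^0$. Let $\tilde\bt_j^i$ minimise $\|\bt\|_D$ among the fields that satisfy \eqref{eq:neu} and for which $D\bt$ is piecewise polynomial of degree $Q$. These are finite-dimensional problems.

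\begin{proposition}[Fully discrete bounds]\label{prop:discrete}
Theorem \ref{thm:bounds} holds for $\tilde\xi_j^i$ and $\tilde\bt_j^i$, for every $Q\ge2q+2$. For each $\varepsilon\in(0,1)$ there is a $Q$ for which Theorem \ref{thm:eff} holds with $\kappa_j+\varepsilon$ in place of $\kappa_j$. Apart from the dependencies allowed for generic constants, this $Q$ depends only on $\varepsilon$, $q$, $M$ and the shape-regularity of $\T^*$.
\end{proposition}

\begin{proof}
We may treat each component of $U_j$ separately. Consider any functional $F(v)=(\alpha,v)+(\boldsymbol\beta,\nabla v)$ on $X_j$ that vanishes when $\nabla v=0$, where $\alpha$ and $\boldsymbol\beta$ are piecewise polynomial of degree $2q+1$. Both $F_j^i$ are of this form. The divergence maps Raviart--Thomas fields onto the compatible piecewise polynomials. Hence \eqref{eq:neu} has a solution with $D\bt$ piecewise polynomial of degree $2q+2$, and the first claim follows.

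Both discrete solutions are best approximations in nested sets. The potentials converge as $Q\to\infty$ by density. For the fluxes we need piecewise polynomials to be dense in the $L^2$-orthogonal complement $Z$ of $\nabla X_j$. Let $\bz$ be orthogonal to all piecewise polynomials in $Z$. Testing with curls of element bubbles shows that $\bz=\nabla z$ on each element. Next, test with fields whose normal trace is a polynomial of mean zero on one face and vanishes on the others. This shows that the jumps of $z$ across interior faces and faces in $\partial\Omega$ are constant. Testing with the piecewise constant members of $Z$ shows that these constants are the jumps of a piecewise constant function. Subtracting that function gives $\bz\in\nabla X_j$, which proves the density.

The convergence is uniform in the following sense. A piecewise affine map, with the Piola transform for fluxes, takes the patch to one of finitely many reference patches. After scaling, the transformed coefficient ranges over a compact set of positive definite piecewise polynomials. The normalised functional ranges over the unit sphere of a finite-dimensional space. The discretisation errors are continuous on this compact set and decrease to zero as $Q\to\infty$. By Dini's theorem, for any $\varepsilon'>0$ there is a $Q$, with the stated dependence, such that both errors are at most
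\[
 \varepsilon'\sup_{v\in X_j}F(v)/\|\nabla v\|_{U_j}.
\]

For $F_j^1$ the supremum is at most $CE(\omega_j)$, by Lemma \ref{lem:stab}. For $F_j^2$, let $v_0\in X_j^0$ be the nodal average of $\psi_jw$ of degree $q+1$ on $\T^*$, with zero boundary values. Since $\bg_j=\nabla_h(\psi_jw)-\psi_jLw$, the averaging estimate of \cite{KP} gives
\[
 \|\bg_j-\nabla v_0\|\le C(q,M)E(\omega_j).
\]
Both discrete problems reproduce $v_0$ exactly, so we may replace $F_j^2$ by $(\bg_j-\nabla v_0,\nabla\,\cdot\,)_D$. For small $\varepsilon'$, all four discretisation errors are therefore at most $\varepsilon E(\omega_j)$. The triangle inequality and Theorem \ref{thm:bounds} complete the proof.
\end{proof}

\begin{remark}[Data oscillation]
For general $f$, replace $f$ by its elementwise projection $\Pi_qf$. This leaves \eqref{eq:orth} unchanged. By the Poincar\'e inequality on convex sets, it changes $u$ in the energy norm by at most $\pi^{-1}\mu^{-1/2}(\sum_Kh_K^2\|f-\Pi_qf\|_K^2)^{1/2}$.
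\end{remark}

\section{Patches}\label{sec:patches}

It remains to bound $\kappa$. We have two families of covers in mind.

{\it Vertex patches.} Let the $\psi_j$ be the hat functions of $\T$, and let $U_j=\omega_j$. Then $N=d+1$ and $\theta\le C$, on any shape-regular mesh. We may instead take the hat functions of a coarser shape-regular mesh of which $\T$ is a refinement. Then $\theta$ is bounded by a constant times the largest ratio of the size of an element to that of its coarse ancestor.

{\it Grid patches.} Let $h\le H\le\diam\Omega$. Let $\psi_j$ be the piecewise affine nodal interpolant of the tensor-product hat function at the node $x_j$ of the grid $H\mathbb Z^d$, discarding those that vanish identically. Let $U_j$ be formed by the elements that meet the open cube with centre $x_j$ and half-width $3H$. The set $\omega_j$ lies in the concentric cube of half-width $2H$. We may take $N=9^d$ and $H_j=cH$, so that $\theta\le Ch/H$. The indicator $\eta_K$ depends only on $f$ and $w$ within distance $12H$ of $K$.

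\subsection{General polytopes}

\begin{theorem}[Asymptotic exactness]\label{thm:rate}
For every cover, $\kappa\le C(\theta/p)^s$. In particular, for every $f\in L^2(\Omega)$ and every post-processor,
\[
 \|u-u^{**}\|_{\Ah}\le\eta\le\big(1+C(\theta/p)^{2s}\big)\|u-u^{**}\|_{\Ah}.
\]
\end{theorem}

\begin{proof}
Let $\phi\in\mathcal H_j$ and $\by=\psi_j\nabla\phi$, so that $\nabla(\psi_j\phi)=\by+\phi\nabla\psi_j$. On each element $\nabla\psi_j$ is constant. Since $0\le\psi_j\le1$, we have $h_K|\nabla\psi_j|\le\min\{C,\theta\}\le C\theta^s$. Also $|\phi|_{H^s(K)}\le Ch_K^{1-s}\|\nabla\phi\|_K$. Together with \eqref{eq:reg}, this gives
\[
 \sum_{K\subset\omega_j}h_K^{2s}\Big(|\by|_{H^s(K)}^2+|\nabla(\psi_j\phi)|_{H^s(K)}^2\Big)\le C\theta^{2s}\|\nabla\phi\|_{U_j}^2 .
\]
Choose $v_h$ by Lemma \ref{lem:approx}(a) and $\bq=\Pi_p\by$ by Lemma \ref{lem:approx}(b). This bounds $\kappa_j$, and \eqref{eq:main} gives the second claim.
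\end{proof}

\begin{remark}[Fixed degree]
Fix $p$ and $\varepsilon>0$, and consider quasi-uniform meshes. Grid patches with $H/h$ large but fixed give an effectivity index of at most $1+\varepsilon$. In the setting of \S\ref{sec:discrete}, with a bounded number of elements of $\T^*$ in each element of $\T$, the local problems have bounded size. The work needed to evaluate the bounds is then proportional to the number of elements.
\end{remark}

\begin{remark}[Rough coefficients]
If $w\in H_0^1(\Omega)$, then $\bt_j^2=\nabla\xi_j^2=\bg_j$, and only the first term in Definition \ref{def:kappa} is needed. Theorems \ref{thm:bounds} and \ref{thm:eff} then hold for bounded measurable $D$. Testing the equation for $\phi\in\mathcal H_j$ with $\psi_j^2\phi$ gives Caccioppoli's identity $\|\nabla(\psi_j\phi)\|_D=\|\phi\nabla\psi_j\|_D$. Thus $\phi\mapsto\psi_j\phi$ is compact from $\mathcal H_j$ to $H_0^1(\Omega)$, and $\kappa\to0$ as $p\to\infty$ on each fixed mesh. No uniformity in the contrast is claimed; compare \cite{Li}.
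\end{remark}

\subsection{The cube}

When harmonic functions extend analytically across the boundary, oversampling makes the rate exponential in $p$.

\begin{theorem}[Exponential sharpness]\label{thm:cube}
Let $\Omega=(0,1)^d$ and $D=I$. For grid patches with $h\le H\le1$ we have $\kappa\le(Ch/H)^p$.
\end{theorem}

\begin{proof}
Let $\phi\in\mathcal H_j$ and $x\in\overline{\omega_j}$. Then $\phi$ is harmonic in $\Omega\cap B(x,H)$ and vanishes on $\partial\Omega\cap B(x,H)$. Odd reflection in the faces of the cube extends it to a harmonic function on $B(x,H)$, with Dirichlet energy at most $3^d\|\nabla\phi\|_{U_j}^2$. Put $A=H^{-d/2}\|\nabla\phi\|_{U_j}$. The Cauchy estimates give
\[
 |\nabla^{k+1}\phi(x)|\le C^{k+1}k!\,H^{-k}A,\qquad k\ge0 .
\]
Let $\Psi=\psi_j\phi$ and $K\subset\omega_j$. Since $\psi_j$ is affine on $K$ and $|\nabla\psi_j|\le C/H$, we have $|\nabla^{p+1}\Psi|\le C^pp!\,H^{-p}A$ on $K$. A Taylor polynomial $T$ of $\Psi$ of degree $p$, taken at a point of $K$, therefore satisfies
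\[
 h_K^{-1}|\Psi-T|+|\nabla(\Psi-T)|\le(Ch/H)^pA\quad\text{on }K.
\]

Let $v_h\in S_h$ be the Lagrange interpolant of $\Psi$ at equispaced nodes. It vanishes outside $\omega_j$. In barycentric coordinates the Lagrange basis functions are $\prod_a\binom{p\lambda_a}{\alpha_a}$ with $|\alpha|=p$. Each factor is bounded by $p^{\alpha_a}/\alpha_a!\le e^p$, so the Lebesgue constant is at most $C^p$. Markov's inequality applied to $v_h-T$ now gives $|\nabla(\Psi-v_h)|\le(Ch/H)^pA$ on $K$.

On $K$, let $\bq$ be $\psi_j$ times a Taylor polynomial of $\nabla\phi$ of degree $p-1$. Then $|\psi_j\nabla\phi-\bq|\le(Ch/H)^pA$ on $K$. To finish, integrate these bounds using $h_K|\partial K|\le C|K|$ and $|\omega_j|\le CH^d$.
\end{proof}

\section{Optimality}\label{sec:opt}

We now compare $\eta$ with all local estimators. In this section $d\in\{2,3\}$, $D=I$, and $\T$ is quasi-uniform. Thus, for a fixed $\gamma>0$, each $K$ contains the closed ball $\overline B(x_K,\gamma h)$ in its interior. Constants may also depend on $\gamma$. We assume that $u^*$ is computed from $u_h$ and that $u^*=0$ when $u_h=0$. This holds for SIAC filters, for patch recovery and for $u^*=u_h$.

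\begin{definition}[Range]
An estimator has range $\varrho$ if its square is a sum over $K\in\T$ of terms that depend only on the restrictions of $f$, $u_h$, $u^*$ and $u^{**}$ to the points within distance $\varrho$ of $K$. The terms may depend in any way on $\Omega$, $\T$ and $p$.

Let $I(\varrho)$ be the infimum of $\beta/\alpha$ over all estimators $\tilde\eta$ of range $\varrho$ and all $0<\alpha\le\beta$ such that
\[
 \alpha\|u-u^{**}\|_{\Ah}\le\tilde\eta\le\beta\|u-u^{**}\|_{\Ah}\qquad\forall f\in L^2(\Omega).
\]
\end{definition}

The lower bounds rest on the fact that a local estimator cannot detect the relative sign of two distant loads.

\begin{lemma}[Separated loads]\label{lem:sep}
Let $f_1,f_2\ne0$ be $L^2$-orthogonal to $V_h^p$, with supports more than $2\varrho+h$ apart. Let $u_1,u_2$ be the corresponding solutions. Then
\[
 I(\varrho)\ge1+\frac{|(\nabla u_1,\nabla u_2)|}{\|\nabla u_1\|\,\|\nabla u_2\|}.
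\]
\end{lemma}

\begin{proof}
Rescale so that $\|\nabla u_i\|=1$ and $\tau:=(\nabla u_1,\nabla u_2)\ge0$. For each of the four loads $\pm f_1\pm f_2$ we have $u_h=u^*=u^{**}=0$. The squared error is $2+2\tau$ for equal signs and $2-2\tau$ for opposite signs. Each term of $\tilde\eta^2$ depends on at most one of the two signs. Hence
\[
 \tilde\eta_{++}^2+\tilde\eta_{--}^2=\tilde\eta_{+-}^2+\tilde\eta_{-+}^2 .
\]
It follows that $\alpha^2(1+\tau)\le\beta^2(1-\tau)$, and so $\beta/\alpha\ge1+\tau$.
\end{proof}

We build such loads from multipoles. Put $m=p+1$, and let $b_K$ be the multiple of $(1-|x-x_K|^2/(\gamma h)^2)_+^m$ with integral one. For a unit vector $\nu$, the function $\partial_\nu^mb_K\in L^\infty(\Omega)$ is orthogonal to $V_h^p$, by integration by parts. On the unit ball, Cauchy's estimate gives $|\partial_\nu^p(1-|x|^2)^m|\le5^mp!$, and the integral of $(1-|x|^2)^m$ is at least $c(3/4)^m$. Therefore
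\begin{equation}\label{eq:bump}
 \|\partial_\nu^pb_K\|\le C^pp!\,h^{-p-d/2}.
\end{equation}
The solution $u_{K,\nu}$ with load $\partial_\nu^mb_K$ satisfies $\|\nabla u_{K,\nu}\|\le\|\partial_\nu^pb_K\|$.

Let $G$ be the Green's function of $\Omega$. The $b_K$ are radial, so for $K\ne K'$ integration by parts and the mean value property give
\begin{equation}\label{eq:green}
 (\nabla u_{K,\nu},\nabla u_{K',\nu'})=\partial_{\nu,x}^m\partial_{\nu',y}^mG(x_K,x_{K'}).
\end{equation}

\begin{theorem}[Optimal effectivity]\label{thm:opt}
On every Lipschitz polytope there are $c,c_0>0$ such that
\[
 I(\ell h)\ge1+(c/\ell)^{2p}\qquad\text{for all }p\ge1\text{ and }1\le\ell\le c_0/h .
\]
If $\Omega=(0,1)^d$ and $12\le\ell\le c_0/h$, then
\[
 1+(c/\ell)^{2p}\le I(\ell h)\le1+(C/\ell)^{2p},
\]
and the upper bound is achieved by $\eta$ with grid patches.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:cube} with $H=\ell h/12$ and from \eqref{eq:main}.

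For the lower bound, fix a ball $B_0$ with closure in $\Omega$. We take $c_0$ so small that all points used below lie in the concentric ball of half the radius. Choose two points $10\ell h$ apart, symmetric about the centre of $B_0$, and elements $K_1,K_2$ containing them. Then $8\ell h\le|x_{K_1}-x_{K_2}|\le12\ell h$. Let $\nu$ be the direction of $x_{K_1}-x_{K_2}$, and set
\[
 \mathcal C_i=\{K:|x_K-x_{K_i}|\le\ell h/(8m)\},\qquad
 f_i=\sum_{K\in\mathcal C_i}\partial_\nu^mb_K .
\]
The number $n_i$ of elements in $\mathcal C_i$ is at least $c(\ell/m)^d$. This follows by comparing volumes if $\ell\ge16m$, and from $K_i\in\mathcal C_i$ otherwise. The supports of $f_1$ and $f_2$ are more than $5\ell h$ apart, so Lemma \ref{lem:sep} applies. Since the $b_K$ have disjoint supports, \eqref{eq:bump} gives
\begin{equation}\label{eq:norm}
 \|\nabla u_i\|\le\Big\|\sum_{K\in\mathcal C_i}\partial_\nu^pb_K\Big\|\le n_i^{1/2}C^pp!\,h^{-p-d/2}.
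\end{equation}

Write $G(x,y)=\Phi(x-y)-\Gamma(x,y)$, where $\Phi$ is the fundamental solution. The function $\Gamma$ is bounded on $B_0\times B_0$ and harmonic in each variable. At the points we use, therefore, $|\partial_{\nu,x}^m\partial_{\nu,y}^m\Gamma|\le C^m(m!)^2$.

If $\vartheta$ is the angle between $z$ and $\nu$, and $\mathsf P_n$ is the Legendre polynomial, then
\[
 \partial_\nu^{2m}\Phi(z)=\frac{(2m-1)!\cos(2m\vartheta)}{2\pi|z|^{2m}}\quad(d=2),\qquad
 \partial_\nu^{2m}\Phi(z)=\frac{(2m)!\,\mathsf P_{2m}(\cos\vartheta)}{4\pi|z|^{2m+1}}\quad(d=3).
\]
For $z=x_K-x_{K'}$ with $K\in\mathcal C_1$ and $K'\in\mathcal C_2$, we have $|z|\le13\ell h$ and $\vartheta\le1/(4m)$. Both angular factors are trigonometric polynomials of degree $2m$, bounded by one and equal to one at $\vartheta=0$. By Bernstein's inequality they are at least $1/2$ for such $\vartheta$. Since $(2m-1)!\ge(m!)^2$ and $2m+d-2=2p+d$,
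\[
 \partial_\nu^{2m}\Phi(z)\ge\frac{(m!)^2}{8\pi(13\ell h)^{2p+d}} .
\]
If $c_0$ is small, independently of $p$, this is at least twice the bound for $\Gamma$. All the interactions \eqref{eq:green} between the two clusters then have the sign $(-1)^m$, and
\[
 |(\nabla u_1,\nabla u_2)|\ge n_1n_2\,c^p(p!)^2(\ell h)^{-2p-d}.
\]
With \eqref{eq:norm}, Lemma \ref{lem:sep} gives
\[
 I(\ell h)-1\ge(n_1n_2)^{1/2}c^p\ell^{-2p-d}\ge c^pm^{-d}\ell^{-2p}\ge(c/\ell)^{2p},
\]
where $c$ decreases from one expression to the next.
\end{proof}

The upper bound of Theorem \ref{thm:opt} does not extend to all polytopes. Re-entrant corners limit every local estimator to the rate in Theorem \ref{thm:rate}.

\begin{theorem}[Re-entrant corners]\label{thm:corner}
Let $\Omega$ be a polygon whose largest angle $\pi/\lambda>\pi$ is attained at two corners $y_1\ne y_2$. Fix $p\ge1$, $0<\varrho<|y_1-y_2|/3$ and $s\in(1/2,\lambda)$. Then, for all sufficiently small $h$,
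\[
 1+ch^{2\lambda}\le I(\varrho)\le1+Ch^{2s},
\]
where $c$ and $C$ may depend on $p$, $\varrho$ and $s$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:rate} for grid patches with $H=\varrho/12$.

For the lower bound, take complex coordinates $z_i$ centred at $y_i$, in which $\Omega$ is locally the sector $0<\arg z_i<\pi/\lambda$. On a product of two small sectors of radius $r_0$, the function $G$ is bounded, harmonic in each variable and zero on the sides. Separation of variables gives
\[
 G=\sum_{k,l\ge1}c_{kl}\operatorname{Im}(z_1^{k\lambda})\operatorname{Im}(z_2^{l\lambda}),\qquad|c_{kl}|\le Cr_0^{-(k+l)\lambda}.
\]
The coefficient $c_{11}$ is a positive multiple of the integral of $G$ against $\sin(\lambda\arg z_1)\sin(\lambda\arg z_2)$ over two arcs. Since $G>0$, we have $c_{11}>0$.

Let $K_i$ be an element with vertex $y_i$, so that $\gamma h\le|z_i|\le h$ at $x_{K_i}$. Regarding $\nu$ as a unit complex number,
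\[
 \partial_\nu^m\operatorname{Im}(z^{k\lambda})=\operatorname{Im}\big(\nu^m\,k\lambda(k\lambda-1)\cdots(k\lambda-m+1)\,z^{k\lambda-m}\big).
\]
As $\lambda$ is not an integer, we can choose $\nu_i$ so that the expression with $k=1$ is at least $ch^{\lambda-m}$ at $x_{K_i}$. For general $k$ it is at most $Ck^mh^{k\lambda-m}$ in modulus. Take $f_i=\partial_{\nu_i}^mb_{K_i}$. By \eqref{eq:green},
\[
 (\nabla u_1,\nabla u_2)\ge ch^{2\lambda-2m}-Ch^{3\lambda-2m},
\]
while \eqref{eq:bump} with $d=2$ gives $\|\nabla u_i\|\le Ch^{-m}$. For small $h$, Lemma \ref{lem:sep} applies and proves the claim.
\end{proof}

\section{Summary Discussion}

We have replaced the unknown constants in the reliability and efficiency bounds for orthogonal post-processors by guaranteed two-sided bounds. Their ratio tends to one with the polynomial degree or the patch size, uniformly over loads, post-processors and shape-regular simplicial meshes. For the Laplacian on a cube, the rate is optimal among all local estimators in both parameters, up to the constant in $(C/\ell)^{2p}$.

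Some questions remain open. We have not determined the optimal dependence on $p$ on non-convex domains, or for patches without oversampling. The local degree $Q$ in Proposition \ref{prop:discrete} comes from a compactness argument and is not explicit. In particular, we do not claim asymptotic exactness for the common choice of local spaces of degree $p$. Finally, the lower bounds concern the worst case over $f$, and do not exclude asymptotic exactness for an individual smooth solution.

\begin{thebibliography}{99}\small

\bibitem{BL} I.~Babu\v ska and R.~Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, Multiscale Model. Simul. 9 (2011).

\bibitem{BR} I.~Babu\v ska and W.~C.~Rheinboldt, Error estimates for adaptive finite element computations, SIAM J. Numer. Anal. 15 (1978).

\bibitem{BX} R.~E.~Bank and J.~Xu, Asymptotically exact a posteriori error estimators, Part II: General unstructured grids, SIAM J. Numer. Anal. 41 (2003).

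\bibitem{BPS} D.~Braess, V.~Pillwein and J.~Sch\"oberl, Equilibrated residual error estimates are $p$-robust, Comput. Methods Appl. Mech. Engrg. 198 (2009).

\bibitem{BS} D.~Braess and J.~Sch\"oberl, Equilibrated residual error estimator for edge elements, Math. Comp. 77 (2008).

\bibitem{Bre} S.~C.~Brenner, Poincar\'e--Friedrichs inequalities for piecewise $H^1$ functions, SIAM J. Numer. Anal. 41 (2003).

\bibitem{CM} C.~Carstensen and C.~Merdon, Effective postprocessing for equilibration a posteriori error estimators, Numer. Math. 123 (2013).

\bibitem{CP} C.~Carstensen and D.~Praetorius, Averaging techniques for a posteriori error control in finite element and boundary element analysis, in Boundary Element Analysis, Springer, 2007.

\bibitem{CDGV} T.~Chaumont-Frelet, Z.~Dong, G.~Gantner and M.~Vohral\'ik, On $p$-robust convergence and optimality of adaptive FEM driven by equilibrated-flux estimators, arXiv:2603.08887 (2026).

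\bibitem{Dau} M.~Dauge, Elliptic Boundary Value Problems on Corner Domains, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{DGPR} A.~Dedner, J.~Giesselmann, T.~Pryer and J.~K.~Ryan, Residual estimates for post-processors in elliptic problems, arXiv:1906.04658 (2019).

\bibitem{DM} P.~Destuynder and B.~M\'etivet, Explicit error bounds in a conforming finite element method, Math. Comp. 68 (1999).

\bibitem{EV15} A.~Ern and M.~Vohral\'ik, Polynomial-degree-robust a posteriori estimates in a unified setting for conforming, nonconforming, discontinuous Galerkin, and mixed discretizations, SIAM J. Numer. Anal. 53 (2015).

\bibitem{EV20} A.~Ern and M.~Vohral\'ik, Stable broken $H^1$ and $H(\mathrm{div})$ polynomial extensions for polynomial-degree-robust potential and flux reconstruction in three space dimensions, Math. Comp. 89 (2020).

\bibitem{Gri} P.~Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

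\bibitem{HSWW} W.~Hoffmann, A.~H.~Schatz, L.~B.~Wahlbin and G.~Wittum, Asymptotically exact a posteriori estimators for the pointwise gradient error on each element in irregular meshes, Part 1, Math. Comp. 70 (2001).

\bibitem{KP} O.~A.~Karakashian and F.~Pascal, A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems, SIAM J. Numer. Anal. 41 (2003).

\bibitem{Li} Y.~Li, Locally computable error estimators for conforming approximations of interface problems cannot be robust, arXiv:2609.27817 (2026).

\bibitem{MSD} C.~Ma, R.~Scheichl and T.~Dodwell, Novel design and analysis of generalized finite element methods based on locally optimal spectral approximations, SIAM J. Numer. Anal. 60 (2022).

\bibitem{MS} J.~M.~Melenk and S.~Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, Math. Comp. 79 (2010).

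\bibitem{MW} J.~M.~Melenk and T.~Wurzer, On the stability of the boundary trace of the polynomial $L^2$-projection on triangles and tetrahedra, Comput. Math. Appl. 67 (2014); extended version arXiv:1302.7189.

\bibitem{PS} W.~Prager and J.~L.~Synge, Approximations in elasticity based on the concept of function space, Quart. Appl. Math. 5 (1947).

\bibitem{XZ} J.~Xu and A.~Zhou, Local and parallel finite element algorithms based on two-grid discretizations, Math. Comp. 69 (2000).

\end{thebibliography}

\end{document}
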